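\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Upper bounds on sphere packings by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cohn--Elkies linear programming bound
for sphere packing, by comparing a finite piece of a packing with
its own translates. The proof needs no Poisson summation, no
reduction to periodic packings, and no estimates at infinity for
the auxiliary function. We also deduce Cohn's form of the bound in
terms of Laguerre series.
\end{abstract}

\section{Introduction}

In \cite{CE}, Cohn and Elkies show that a function satisfying two
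sign conditions limits the density of every sphere packing in
$\R^n$. Gorbachev \cite{G} found essentially the same result
independently, and in \cite{C} Cohn derives it from theta series.
The purpose of this paper is to prove it by integrating one
inequality between finite sums.

Here is the result, which contains Theorem~1.1 of \cite{C}:

\begin{theorem}[Cohn and Elkies]
\label{main}
Let $n \ge 1$, and let $f \colon \R^n \to \R$ be a non-zero
continuous function such that $f$ and $\widehat f$ are integrable.
Assume that
\begin{enumerate}
\item[\textup{(1)}] $f(x) \le 0$ whenever $|x| \ge 1$, and
\item[\textup{(2)}] $\widehat f(t) \ge 0$ for every $t \in \R^n$.
\end{enumerate}
Then no sphere packing in $\R^n$ has center density greater than
\[
\frac{f(0)}{2^n \widehat f(0)}.
\]
\end{theorem}

Our convention for the Fourier transform is
\[
\widehat f(t) = \int_{\R^n} f(x) e^{2\pi i \langle t,x\rangle}\,dx.
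\]
Fourier inversion gives $f(0) = \int \widehat f > 0$, and the bound
is read as $+\infty$ when $\widehat f(0)=0$. In \cite{C} the
function is radial and \emph{admissible}, which means that $f$ and
$\widehat f$ are continuous and $O((1+|x|)^{-n-\varepsilon})$ for
some $\varepsilon>0$. Such functions meet our integrability
hypotheses.

Call a subset of $\R^n$ \emph{separated} if distinct points in it
are at distance at least $1$. After rescaling, a sphere packing
consists of balls of radius $1/2$ centered at the points of a
separated set $P$. Writing $B_R(c)$ for the closed ball of radius
$R$ about $c$, we take the center density to be
\begin{equation}
\label{density}
2^{-n} \limsup_{R \to \infty}\, \sup_{c \in \R^n}
\frac{|P \cap B_R(c)|}{\Vol(B_R(c))}.
\end{equation}
This quantity is defined for every packing, and it is at least the
upper center density measured about any fixed point.

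The two simplest earlier proofs we know of are the original one in
\cite{CE}, which approximates $P$ by periodic packings and applies
Poisson summation, and that of Cohn and Zhao \cite{CZ}, which
compares $P$ with Lebesgue measure and estimates the boundary
effects. We borrow from \cite{CZ} the idea of applying positivity
to a difference of two measures, and from Kolountzakis and
R\'ev\'esz \cite{KR} the idea of integrating
$\sum_{x,y} f(x-y-v)$ over $v$. The step we have not found in the
literature is to use condition~(1) to discard points, separately
for each $v$, before applying positivity. After that step every
integral can be evaluated exactly.

Section~\ref{translates} contains the whole proof of
Theorem~\ref{main}. Section~\ref{laguerre} deduces the variant of
the bound that is proved in \cite{C}, and Section~\ref{context}
compares our argument with its predecessors.

\section{Translates of a finite packing}
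\label{translates}

Let $f$ be as in Theorem~\ref{main}. For finite sets
$Y,Z \subset \R^n$, put
\[
E(Y,Z) = \sum_{y \in Y} \sum_{z \in Z} f(y-z).
\]
We begin with a bound that holds however two packings are placed
relative to each other.

\begin{lemma}
\label{two}
If $Y$ and $Z$ are each finite and separated, then
\[
E(Y,Z) \le f(0)\, \frac{|Y|+|Z|}{2}.
\]
\end{lemma}

\begin{proof}
Since $f$ and $\widehat f$ are real, $f$ is even. Fourier inversion
and condition~(2) give
\[
E(Y,Y) + E(Z,Z) - 2E(Y,Z)
= \int_{\R^n} \widehat f(t)\,
\biggl| \sum_{y \in Y} e^{-2\pi i \langle t,y\rangle}
- \sum_{z \in Z} e^{-2\pi i \langle t,z\rangle} \biggr|^2 dt \ge 0,
\]
while condition~(1) gives $E(Y,Y) \le |Y| f(0)$ and
$E(Z,Z) \le |Z| f(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $X$ be a separated set of $N$ points in $B_R(c)$, and let
$U = B_{R+1}(c)$. For $v \in \R^n$, define
\[
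Y_v = X \cap (U+v) \qquad\text{and}\qquad Z_v = (X+v) \cap U.
\]
If $y \in X$ and $z \in X+v$ satisfy $|y-z|<1$, then $y \in U+v$
and $z \in U$. By condition~(1), every positive term of
$E(X,X+v)$ therefore occurs in the subsum $E(Y_v,Z_v)$. Hence, by
Lemma~\ref{two},
\begin{equation}
\label{key}
E(X,X+v) \le E(Y_v,Z_v) \le f(0)\, \frac{|Y_v|+|Z_v|}{2}.
\end{equation}

Now integrate over $v \in \R^n$. The left side is a sum of $N^2$
terms $f(x-x'-v)$, each of which has integral $\widehat f(0)$. On
the right, a point $x \in X$ contributes $1$ to $|Y_v|$ when
$v \in x-U$, and $1$ to $|Z_v|$ when $v \in U-x$, so $|Y_v|$ and
$|Z_v|$ both have integral $N\Vol(U)$. Thus
$N^2 \widehat f(0) \le N f(0) \Vol(U)$, and so
\begin{equation}
\label{finite}
N \widehat f(0) \le f(0) \Vol(U).
\end{equation}
Since $\Vol(U) = (1+1/R)^n \Vol(B_R(c))$, taking
$X = P \cap B_R(c)$ shows that \eqref{density} is at most
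$f(0)/(2^n \widehat f(0))$.
\end{proof}

Notice that the Fourier transform served only to establish
$2E(Y,Z) \le E(Y,Y)+E(Z,Z)$. If $f$ is assumed to be positive
definite, meaning that every matrix $(f(x_j-x_k))_{j,k}$ is
symmetric and positive semidefinite, then this inequality is the
definition applied to a vector with entries $\pm 1$. The same proof
therefore gives the bound for all continuous, integrable, positive
definite functions satisfying condition~(1), with no harmonic
analysis at all. That is the form of the theorem stated in
Theorem~3.3 of \cite{CZ}. (The decay hypotheses of \cite{CE} were
removed earlier, in Section~9 of \cite{CK}.)

\section{Positivity of Laguerre coefficients}
\label{laguerre}

The theta series argument in \cite{C} passes through a bound with a
different positivity hypothesis, namely Theorem~2.5 of that paper.
We did not need that bound above, but we will check that nothing is
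lost by bypassing it. Set $\alpha = n/2-1$ and
$(a)_k = a(a+1)\cdots(a+k-1)$. The Laguerre polynomials are given
by
\begin{equation}
\label{lagdef}
\frac{L_j^\alpha(s)}{(n/2)_j}
= \sum_{k=0}^j \frac{(-s)^k}{(j-k)!\,k!\,(n/2)_k}.
\end{equation}

\begin{definition}[Cohn \cite{C}]
A continuous function $\varphi \colon [0,\infty) \to \R$ is
\emph{$\alpha$--SILP} if
$\varphi(s) = O((1+s)^{-\alpha-1-\varepsilon})$ for some
$\varepsilon>0$, and
\begin{equation}
\label{silp}
\int_0^\infty \varphi(s/y) L_j^\alpha(s) s^\alpha e^{-s}\,ds \ge 0
\end{equation}
for all $y>0$ and all integers $j \ge 0$.
\end{definition}

The next lemma amounts to one direction of Corollary~2.9 in
\cite{C}. There it rests on Bernstein's theorem, inversion of the
Laplace transform, and uniform asymptotics for $L_j^\alpha$. A
classical generating function, (5.1.16) in \cite{Sz}, can replace
all three.

\begin{lemma}
\label{silpft}
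If $\varphi$ is $\alpha$--SILP, then the function
$f(x) = \varphi(|x|^2)$ on $\R^n$ has a non-negative, integrable
Fourier transform.
\end{lemma}

\begin{proof}
The function $f$ is bounded, continuous, and integrable. Let
\[
\Omega(s) = \sum_{k \ge 0} \frac{(-s)^k}{k!\,(n/2)_k},
\]
so that $\Omega(s) = \Gamma(n/2) s^{-\alpha/2} J_\alpha(2\sqrt s)$
for $s>0$. In this notation, the usual formula for the Fourier
transform of an integrable radial function $g$ (Theorem~9.10.3 of
\cite{AAR}, or the cosine transform when $n=1$) reads
\begin{equation}
\label{radial}
\widehat g(t) = \int_{\R^n} g(x)\, \Omega(\pi^2 |t|^2 |x|^2)\,dx.
\end{equation}
For $s,z \ge 0$, multiplying power series and using \eqref{lagdef}
yields
\begin{equation}
\label{genfun}
e^z\, \Omega(sz) = \sum_{j \ge 0} \frac{z^j}{(n/2)_j} L_j^\alpha(s).
\end{equation}
The absolute values of the terms on the right add up to at most
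$e^z \Omega(-sz) \le M_z e^{z+s}$, where
$M_z = \sup_k z^k/(n/2)_k < \infty$.

Fix $t \in \R^n$ and $y>0$, and let $g_y(x) = f(x) e^{-y|x|^2}$.
Put $s = y|x|^2$ and $z = \pi^2|t|^2/y$ in \eqref{genfun}, multiply
by $g_y(x)$, and integrate over $x$. The partial sums are dominated
by $M_z e^z |f(x)|$, so \eqref{radial} gives
\[
e^z\, \widehat{g_y}(t) = \sum_{j \ge 0} \frac{z^j}{(n/2)_j}
\int_{\R^n} f(x) L_j^\alpha(y|x|^2) e^{-y|x|^2}\,dx.
\]
In polar coordinates, each integral here is a positive multiple of
the one in \eqref{silp}. Hence $\widehat{g_y}(t) \ge 0$, and
$\widehat f(t) \ge 0$ follows by dominated convergence as
$y \to 0+$.

Finally, for $\delta>0$, Fubini's theorem shows that
\[
\int_{\R^n} \widehat f(t) e^{-\pi \delta^2 |t|^2}\,dt
= \int_{\R^n} f(\delta x) e^{-\pi |x|^2}\,dx \le \sup |f|.
\]
Monotone convergence as $\delta \to 0+$ implies that $\widehat f$
is integrable.
\end{proof}

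\begin{theorem}[Cohn \cite{C}, for $n>1$]
\label{silpbound}
Let $n \ge 1$, and let $\varphi$ be an $(n/2-1)$--SILP function
such that $\varphi(0)=1$ and $\varphi \le 0$ on $[1,\infty)$. Then
no sphere packing in $\R^n$ has center density greater than
\[
\frac{\Gamma(n/2)}
{2^n \pi^{n/2} \int_0^\infty \varphi(s) s^{n/2-1}\,ds}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{silpft}, we may apply Theorem~\ref{main} to
$f(x) = \varphi(|x|^2)$. It has $f(0)=1$ and
\[
\widehat f(0) = \frac{\pi^{n/2}}{\Gamma(n/2)}
\int_0^\infty \varphi(s) s^{n/2-1}\,ds. \qedhere
\]
\end{proof}

\section{Relation to earlier proofs}
\label{context}

The inequality $E(X,X) \le N f(0)$ is immediate from condition~(1).
The work in proving Theorem~\ref{main} lies in bringing in
$\widehat f(0)$, because the single frequency $t=0$ carries no
weight in a Fourier integral.

Cohn and Elkies \cite{CE} give it weight by making the set of
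frequencies discrete. This takes two preliminary results: that
periodic packings approach the optimal density, and that Poisson
summation holds pointwise for $f$. The second is the reason for the
admissibility hypothesis. Section~\ref{translates} uses neither,
and it is about as long as the calculation that remains in
\cite{CE} once both have been granted. The proof in \cite{C} also
depends on periodicity and Poisson summation, and it adds Ces\`aro
summability of Laguerre series to the tools listed before
Lemma~\ref{silpft}.

Cohn and Zhao \cite{CZ} avoid periodicity by adapting an argument
of Kabatiansky and Levenshtein \cite{KL} for spherical codes. They
apply positive definiteness to the counting measure on $X$ minus a
suitably chosen multiple of Lebesgue measure on a ball of radius
$R+\sqrt R$. This produces a single and a double integral of $f$
over that ball. Both must be evaluated asymptotically, and the
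margin $\sqrt R$ is there to control the tail of $f$. In
\eqref{key}, the second measure is another finite packing. There is
then no multiplier or intermediate scale to choose, and there is no
tail to control, since $f$ is integrated over all of $\R^n$. The
only limit left is the one in the definition of density.

Kolountzakis and R\'ev\'esz \cite[Section~3.1]{KR} work with the
function $v \mapsto E(X,X+v)$, for compactly supported $f$ that
vanish at the non-zero differences of points of the packing. Its
integral is $N^2 \widehat f(0)$ and it is bounded by $N f(0)$.
However, it can be positive for $|v|$ as large as about $2R$, so
these two facts alone lose a factor of $2^n$. They recover that
factor by working in a cube and invoking the solution of Tur\'an's
extremal problem for the cube. In our proof, discarding points
recovers it directly: the right side of \eqref{key} counts only the
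points near the region where the two copies overlap.

The only properties of $U$ that we used are that it has finite
volume and contains every point at distance less than $1$ from $X$.
Thus, \eqref{finite} holds for every finite separated set $X$, with
$U$ the union of the open unit balls about its points. This finite
inequality could also be deduced from Theorem~\ref{main} and
Bezdek's comparison of finite and infinite packings \cite{B}; here
it comes first and the density bound follows from it.

Poisson summation retains one advantage. When a lattice attains the
bound, it shows at once that $\widehat f$ vanishes at the non-zero
points of the dual lattice (see Section~5 of \cite{CE}), which
helps in the search for optimal functions. Like the proof in
\cite{CZ}, ours establishes the inequality without displaying that
condition.

\end{document}
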